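\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Prob}{\operatorname{\mathbf{Pr}}}
\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vlo}{\underline v}
\newcommand{\vhi}{\bar v}

\title{Averaged Mechanisms and Second-degree Price Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haghpanah and Hartline showed that a monopolist with several versions of a product should post a single price if consumers with higher values tend to discount the inferior versions less. We give a short proof. Earlier proofs divide the type space into monotone paths and study incentives along each path. We instead average the mechanism over all types with the same value for their favorite version. One chain of inequalities shows that the average is a single-dimensional mechanism in which no one gains by understating her value, and the theorem then follows from Myerson's calculation. One more elementary lemma removes the regularity assumption. The method also covers many outcomes, many agents, and their theorem on bundling with additive preferences.
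\end{abstract}

\section{Introduction}

A seller who can degrade a product, or delay its delivery, may hope to sort consumers by offering the inferior version at a discount. \citet{HH14} found a broad condition under which this cannot help. Write a consumer's values for the two versions as $v$ and $\rho v$. If $v$ has a regular distribution and $\rho$ is stochastically increasing in $v$, then no menu, even a menu of lotteries, earns more than one posted price. This paper proves their theorem in about a page.

The main contribution is a reduction to one dimension that uses no paths. The original proof constructs a vector field of virtual values, checks its boundary conditions, and uses the divergence theorem to show that the associated flow follows curves of constant conditional quantile. Later proofs begin with a decomposition of the distribution into monotone curves and solve a screening problem on each. We construct neither a field nor a decomposition, and we apply the correlation hypothesis just once, to the consumer's utility function.

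The idea is as follows. Fix a mechanism and two values $v<w$. Take the consumers with value $v$ and scale up their values for every version by $w/v$. They can still buy what they bought before, which gives a lower bound on their new average utility. The actual consumers with value $w$ have stochastically higher ratios $\rho$, so their average utility is higher still. This comparison is the downward incentive constraint of a single-dimensional mechanism, and downward constraints suffice to bound profit. Lemma~\ref{l:average} and the proof of Theorem~\ref{t:main} contain the entire argument.

The same reduction gives more. It applies to any number of outcomes, and a short lemma about running maxima removes the need for regularity or a density (Theorem~\ref{t:general}). This recovers the pure bundling theorem of \citet{HH21}. The reduction also extends to auctions (Theorem~\ref{t:auction}). Finally, utility is convex, so the correlation hypothesis is needed only for convex test functions. The bundling theorem of \citet{HH14} for additive preferences, which they prove by a separate sweeping construction, thereby becomes a special case (Theorem~\ref{t:additive}).

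\subsection{Related Work}

The single-dimensional theory is due to \citet{M81} and \citet{RZ83}. The convexity and monotonicity of utility in the multi-dimensional problem are standard \citep{R85}. \citet{A96} integrates along rays from the origin, and \citet{HH14} replace the rays by paths adapted to the distribution.

Closest to this paper are \citet{HH21} and \citet{Y21}. The former prove that pure bundling is optimal when relative values are stochastically non-decreasing, by decomposing the problem into problems with ranked types. Yang derives their result from a general theorem on costly screening. He decomposes the type space into paths, builds on each path a single-dimensional mechanism that satisfies the downward constraints, and proves that those constraints suffice. We share his plan of passing through downward constraints. The difference is that we obtain them for one averaged mechanism directly from the hypothesis. \citet{Y26} develops the approach further for ranked types, and \citet{NO24} use quantile paths for a related problem with money burning.

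The sufficiency of downward constraints goes back to \citet{Mo84}; see also \citet{C06}. The bound on utility by the running maximum of the allocation (Lemma~\ref{l:rent}) is known: see \citet{KS25} for continuous types and \citet{Yo26} for finite types. We include a short proof for an arbitrary set of types. Yoon also proves that downward constraints suffice in auctions with finitely many types, by linear programming duality. For the continuous case we use a rearrangement, implemented by resampling types in the spirit of \citet{HL10}.

Convex stochastic orders have been paired with convex utility before, in sequential screening \citep{CL00} and in the duality theory of \citet{DDT17}. We are not aware of an earlier use of the averaging step for this problem, or of the resulting common proof of the unit-demand and additive theorems.

\section{Preliminaries}

An agent has a random type $\bt$ in a bounded set $T\subset\R_+^m\setminus\{\boldsymbol 0\}$. Her utility for allocation $\bx$ at payment $p$ is $\bt\cdot\bx-p$. The seller incurs cost $c\,\sigma(\bx)$, where $c\ge0$. We treat two settings, each with its own \emph{value} $V$.
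\begin{itemize}
\item \emph{Multi-outcome.} Allocations are vectors $\bx\ge\boldsymbol 0$ with $\sum_i x_i\le1$. Here $\sigma(\bx)=\sum_i x_i$ and $V=\max_i t_i$.
\item \emph{Additive.} Allocations are vectors $\bx\in[0,1]^m$. Here $\sigma(\bx)=\max_i x_i$ and $V=\sum_i t_i$.
\end{itemize}
The \emph{ratio vector} is $\bth=\bt/V$. In both settings,
\begin{equation}\label{e:service}
0\le\bth\cdot\bx\le\sigma(\bx)\le1.
\end{equation}
A \emph{posted price} $r$ offers the agent her choice of outcome in the first setting (\emph{uniform pricing}) and the grand bundle in the second. Its profit is $(r-c)\Prob[V\ge r]$. A best price exists because $V$ is bounded and this expression is upper semicontinuous on $r\ge c$.

A \emph{mechanism} is a measurable pair $(\bx(\cdot),p(\cdot))$ on $T$ that is incentive compatible and individually rational. That is, the function
\[
u(\bt)=\sup_{\bs\in T}\ \{\bt\cdot\bx(\bs)-p(\bs)\},\qquad \bt\in\R^m,
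\]
satisfies $u(\bt)=\bt\cdot\bx(\bt)-p(\bt)\ge0$ on $T$. As a supremum of affine functions with slopes in $[0,1]^m$, the function $u$ is convex, non-decreasing and Lipschitz on all of $\R^m$. The \emph{profit} of the mechanism is $\E[p(\bt)-c\,\sigma(\bx(\bt))]$.

We write $\E_v$ for expectation over $\bth$ conditional on $V=v$. Fix a set $S\subset(0,\infty)$ with $\Prob[V\in S]=1$ such that, for every $v\in S$, we have $v\bth\in T$ almost surely given $V=v$. Hypotheses on conditional distributions need to hold only for values in $S$.

\section{Averaged Mechanisms}

This section reduces both settings to one dimension under the following condition.

\begin{definition}
A distribution is \emph{ratio-ordered} if $\E_v[g(\bth)]$ is non-decreasing in $v\in S$ for every convex non-decreasing $g:\R^m\to\R$.
\end{definition}

The \emph{average} of a mechanism consists of an allocation and a utility for each $v\in S$:
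\[
q(v)=\E_v[\bth\cdot\bx(v\bth)]\in[0,1],\qquad U(v)=\E_v[u(v\bth)]\ge0.
\]
Payment equals $V\,\bth\cdot\bx-u$, and by \eqref{e:service} cost is at least $c\,\bth\cdot\bx$. Hence
\begin{equation}\label{e:profit}
\text{profit}\ \le\ \E\big[(V-c)\,q(V)-U(V)\big].
\end{equation}

\begin{lemma}\label{l:average}
If the distribution is ratio-ordered, the average of any mechanism satisfies
\begin{equation}\label{e:down}
U(w)\ge U(v)+(w-v)\,q(v)\qquad\text{for all $v\le w$ in $S$.}
\end{equation}
\end{lemma}

\begin{proof}
Apply the hypothesis to $g(\bth)=u(w\bth)$, and then take $\bs=v\bth$ in the definition of $u(w\bth)$:
\[
U(w)=\E_w[u(w\bth)]\ \ge\ \E_v[u(w\bth)]\ \ge\ \E_v[w\bth\cdot\bx(v\bth)-p(v\bth)]=U(v)+(w-v)\,q(v).\qedhere
\]
\end{proof}

\section{Optimality of Uniform Pricing}\label{s:uniform}

We first prove the main theorem of \citet[Section 4.2]{HH14} and then turn to its extensions.

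\subsection{Two Outcomes and Regular Distributions}

Consider the multi-outcome setting, and let $i$ be the agent's favorite outcome.\footnote{Ties go to the lowest index. They have probability zero when the type has a density, as Haghpanah and Hartline assume.} The distribution is \emph{max-symmetric} if $V$ has the same distribution conditional on each possible favorite, that is, if $i$ is independent of $V$. For $m=2$, let $\rho=\min(t_1,t_2)/\max(t_1,t_2)$.

\begin{theorem}[\citealp{HH14}]\label{t:main}
Let $m=2$ and let the distribution be max-symmetric. Suppose that
\begin{enumerate}
\item[(a)] $V$ has distribution function $F$ with a density $f$ that is positive on $(\vlo,\vhi)$ and zero elsewhere, and $\phi(v)=v-\frac{1-F(v)}{f(v)}$ is non-decreasing on this interval; and
\item[(b)] $\Prob[\rho\le z\mid V=v,\,i]$ is non-increasing in $v$ for all $z$ and $i$.
\end{enumerate}
Then uniform pricing is optimal for every cost $c\ge0$.
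\end{theorem}

\begin{proof}
Given $i$, the vector $\bth$ is $(1,\rho)$ or $(\rho,1)$. So by (b), $\E[g(\bth)\mid V=v,\,i]$ is non-decreasing in $v$ whenever $g$ is non-decreasing. Since $i$ is independent of $V$, averaging over $i$ shows that the distribution is ratio-ordered. Thus \eqref{e:down} holds for any mechanism, and in particular $U$ is non-decreasing.

Fix $v\in S\cap(\vlo,\vhi)$ and a small $h>0$. Almost every point of $(\vlo,\vhi)$ lies in $S$, so \eqref{e:down} and $U\ge0$ give
\[
h\int_{\vlo}^{v-h}q(z)\dd z\ \le\ \int_{\vlo}^{v-h}\big(U(z+h)-U(z)\big)\dd z\ \le\ \int_{v-h}^{v}U(z)\dd z\ \le\ h\,U(v).
\]
Hence $U(v)\ge\int_{\vlo}^v q$, and by Fubini's theorem $\E[U(V)]\ge\int_{\vlo}^{\vhi}q\,(1-F)$.

By (a) there is an $r\in[\vlo,\vhi]$ with $\phi\le c$ below $r$ and $\phi\ge c$ above $r$. From \eqref{e:profit} and $0\le q\le1$,
\[
\text{profit}\ \le\ \int_{\vlo}^{\vhi}(\phi-c)\,q\,f\ \le\ \int_r^{\vhi}(\phi-c)\,f\ =\ (r-c)(1-F(r)).
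\]
The right-hand side is the profit of the uniform price $r$.
\end{proof}

\subsection{Extensions}

Neither the number of outcomes nor assumption (a) is essential. The next theorem holds in both settings and allows atoms and disconnected supports.

\begin{theorem}\label{t:general}
For any $m$, any $c\ge0$ and any ratio-ordered distribution, a posted price is optimal.
\end{theorem}

The proof improves the bound on $U$ by replacing $q$ with its running maximum
\[
H(z)=\sup\{q(v):v\in S,\ v\le z\},\qquad\text{where }\sup\emptyset=0.
\]

\begin{lemma}\label{l:rent}
If $q:S\to[0,1]$ and $U:S\to[0,\infty)$ satisfy \eqref{e:down}, then $U(w)\ge\int_0^wH$ for all $w\in S$.
\end{lemma}

\begin{proof}
Let $L(z)=\int_{-\infty}^zH$ and fix $\varepsilon>0$. We show that $U(w)\ge L(w-\varepsilon)$ by induction on $\lceil w/\varepsilon\rceil$. If $S$ has no point $v\le w-\varepsilon$, which includes the base case, then $L(w-\varepsilon)=0$. Otherwise, for every such $v$, inequality \eqref{e:down}, the induction hypothesis and the monotonicity of $H$ give
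\[
U(w)\ \ge\ L(v-\varepsilon)+(w-v)\,q(v)\ \ge\ L(w-\varepsilon)-(w-v)\big(H(w-\varepsilon)-q(v)\big).
\]
Choosing $v$ so that $q(v)$ approaches $H(w-\varepsilon)$ completes the induction. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Fix a mechanism. Draw a price $r\in[0,\infty]$ whose distribution function is the right-continuous version of $H$. For $v\in S$ we have $q(v)\le\Prob[r\le v]$. By Lemmas~\ref{l:average} and~\ref{l:rent} we also have $U(v)\ge\int_0^vH=\E[(v-r)^+]$. So the random price sells at least as much as the averaged mechanism and leaves no more utility. With $r'=\max(r,c)$,
\begin{align*}
(v-c)\,q(v)-U(v)&\le\E\big[(v-c)^+\,\one\{r\le v\}-(v-r)^+\big]\\
&\le\E\big[(v-c)\,\one\{r'\le v\}-(v-r')^+\big]=\E\big[(r'-c)\,\one\{r'\le v\}\big].
\end{align*}
Take expectations over $v$. By \eqref{e:profit}, the mechanism earns at most what the random price $r'$ earns, and hence at most what the best posted price earns.
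\end{proof}

The same conclusion holds with several agents. Suppose that their types are independent and that at most one of them can be served, with one of the $m$ outcomes, at cost $c$. Incentive compatibility and individual rationality are now imposed at the interim stage. In a \emph{favorite-outcome projection} mechanism, service and payments depend only on the agents' values $V$, and a served agent receives her favorite outcome.

\begin{theorem}\label{t:auction}
Suppose that each agent has a ratio-ordered distribution and an atomless value. Then for every mechanism there is a favorite-outcome projection mechanism with at least the same profit.
\end{theorem}

Thus an optimal single-dimensional auction for the values $V$ \citep{M81} is optimal overall. The proof is in Appendix~\ref{a:proofs}. The hypotheses of the earlier extensions all imply that the distribution is ratio-ordered:
\begin{itemize}
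\item \emph{Sequential positive correlation} \citep[Section 4.3]{HH14}. Given $V=v$ and $i$, generate the other ratios one at a time from independent uniform quantiles. Their condition says that, with the quantiles fixed, every ratio is non-decreasing in $v$. Then so is $g(\bth)$ for non-decreasing $g$. By max-symmetry we may average over the quantiles and over $i$.
\item \emph{Convex equi-quantile curves} (same section). Here the distribution is max-symmetric, and each conditional quantile $C(v)$ of the smaller value lies on a convex curve through the origin. Then $C(v)/v$ is non-decreasing, which is condition (b) of Theorem~\ref{t:main}.
\item \emph{Stochastically non-decreasing relative values} \citep{HH21}. Outcomes are bundles, the grand bundle is always a favorite, and $\E_v[g(\bth)]$ is assumed non-decreasing for all non-decreasing $g$, convex or not. A uniform price then amounts to pure bundling.
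\end{itemize}

\section{Bundle Pricing with Additive Values}

In the additive setting the coordinates of $\bth$ sum to one, so they cannot all rise with $V$. They can, however, become more dispersed, and convex test functions reward dispersion. This gives the main theorem of \citet[Section 5]{HH14} without its regularity assumption.\footnote{We take the ratio to be the smaller value over the larger, as their proofs do. The hypothesis says that agents with higher bundle values have less balanced tastes.}

\begin{theorem}\label{t:additive}
Let $m=2$ and $\rho=\min(t_1,t_2)/\max(t_1,t_2)$. Suppose that the distribution is symmetric in the two items and that $\Prob[\rho\le z\mid t_1+t_2=v]$ is non-decreasing in $v$ for all $z$. Then a posted price for the bundle is optimal for every $c\ge0$.
\end{theorem}

\begin{proof}
Let $d=|\theta_1-\frac12|=\frac{1-\rho}{2(1+\rho)}$. This is a decreasing function of $\rho$, so it is stochastically non-decreasing in $v$. By symmetry, $\E_v[g(\bth)]=\E_v[k(d)]$, where
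\[
k(d)=\tfrac12\,g\big(\tfrac12+d,\tfrac12-d\big)+\tfrac12\,g\big(\tfrac12-d,\tfrac12+d\big).
\]
If $g$ is convex, then $k$ is convex and even, and therefore non-decreasing for $d\ge0$. So the distribution is ratio-ordered and Theorem~\ref{t:general} applies.
\end{proof}

\section{Discussion}

Paths let one apply the correlation hypothesis type by type. Profit is an expectation, however, so it is enough to apply the hypothesis to conditional expectations, which is the form in which it is stated. This also accounts for the weaker hypothesis: a monotone coupling requires first-order dominance, whereas the average tests only convex functions. The argument has limits. It does not produce a virtual value for each outcome, which the framework of \citet{HH14} does and which may be useful for other families of mechanisms. It also concerns only sufficient conditions, and we have not revisited their converse results.

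\begin{thebibliography}{99}

\bibitem[Armstrong(1996)]{A96}
Armstrong, M. (1996). Multiproduct nonlinear pricing. \emph{Econometrica}, 64:51--75.

\bibitem[Celik(2006)]{C06}
Celik, G. (2006). Mechanism design with weaker incentive compatibility constraints. \emph{Games and Economic Behavior}, 56:37--44.

\bibitem[Courty and Li(2000)]{CL00}
Courty, P. and Li, H. (2000). Sequential screening. \emph{Review of Economic Studies}, 67:697--717.

\bibitem[Daskalakis et~al.(2017)]{DDT17}
Daskalakis, C., Deckelbaum, A., and Tzamos, C. (2017). Strong duality for a multiple-good monopolist. \emph{Econometrica}, 85:735--767.

\bibitem[Haghpanah and Hartline(2014)]{HH14}
Haghpanah, N. and Hartline, J. (2014). Multi-dimensional virtual values and second-degree price discrimination. arXiv:1404.1341.

\bibitem[Haghpanah and Hartline(2021)]{HH21}
Haghpanah, N. and Hartline, J. (2021). When is pure bundling optimal? \emph{Review of Economic Studies}, 88:1127--1156.

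\bibitem[Hartline and Lucier(2010)]{HL10}
Hartline, J. and Lucier, B. (2010). Bayesian algorithmic mechanism design. In \emph{Proceedings of the 42nd ACM Symposium on Theory of Computing}.

\bibitem[Kr\"ahmer and Strausz(2025)]{KS25}
Kr\"ahmer, D. and Strausz, R. (2025). Unidirectional incentive compatibility. \emph{Journal of Economic Theory}, 228:106051.

\bibitem[Moore(1984)]{Mo84}
Moore, J. (1984). Global incentive constraints in auction design. \emph{Econometrica}, 52:1523--1535.

\bibitem[Myerson(1981)]{M81}
Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6:58--73.

\bibitem[Noda and Okada(2024)]{NO24}
Noda, S. and Okada, G. (2024). No screening is more efficient with multiple objects. arXiv:2408.10077.

\bibitem[Riley and Zeckhauser(1983)]{RZ83}
Riley, J. and Zeckhauser, R. (1983). Optimal selling strategies: When to haggle, when to hold firm. \emph{Quarterly Journal of Economics}, 98:267--289.

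\bibitem[Rochet(1985)]{R85}
Rochet, J.-C. (1985). The taxation principle and multi-time Hamilton--Jacobi equations. \emph{Journal of Mathematical Economics}, 14:113--128.

\bibitem[Yang(2021)]{Y21}
Yang, F. (2021). Costly multidimensional screening. arXiv:2109.00487.

\bibitem[Yang(2026)]{Y26}
Yang, F. (2026). Screening frontiers. arXiv:2602.20087.

\bibitem[Yoon(2026)]{Yo26}
Yoon, K. (2026). On the sufficiency of unidirectional incentive compatibility in auctions. arXiv:2606.03051.

\end{thebibliography}

\appendix
\section{Proofs from Section~\ref{s:uniform}}\label{a:proofs}

\begin{proof}[Proof of Theorem~\ref{t:auction}]
Fix a mechanism and an agent. Her interim allocation and payment form a single-agent mechanism $(\bx,p)$. Define $q$ and $H$ from it as above. By \eqref{e:profit} and Lemmas~\ref{l:average} and~\ref{l:rent}, the profit from this agent is at most $\E[(V-c)\,q(V)-\int_0^VH]$.

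\emph{Sorting the allocation.} Let $F$ and $G$ be the distribution functions of $V$ and $q(V)$, and set
\[
y(v)=\min\{z\in[0,1]:G(z)\ge F(v)\}.
\]
The function $y$ is non-decreasing and has three further properties.
\begin{enumerate}
\item $y(V)$ has the same distribution as $q(V)$, because $F(V)$ is uniform.
\item $\E[V\,y(V)]\ge\E[V\,q(V)]$. Indeed, for each $z$ the events $\{y(V)>z\}$ and $\{q(V)>z\}$ are equally likely, and the first consists of the highest values. So $\E[V\one\{y(V)>z\}]\ge\E[V\one\{q(V)>z\}]$, and we integrate over $z\in[0,1]$.
\item $y\le H$. Indeed, $V\le v$ implies $q(V)\le H(v)$ almost surely, so $G(H(v))\ge F(v)$.
\end{enumerate}
The profit from this agent is therefore at most
\begin{equation}\label{e:sorted}
\E\Big[(V-c)\,y(V)-\int_0^Vy\Big].
\end{equation}

\emph{Implementing the sorted allocations.} For each agent, with reported value $v$, independently draw a surrogate type from her type distribution conditioned on $q(V)=y(v)$. Run the original allocation rule on the surrogates. If it gives outcome $j$ to a surrogate with ratio vector $\bth$, then with probability $\theta_j$ give the corresponding agent her reported favorite outcome. Otherwise serve no one.

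By property 1, the surrogates of truthful agents are independent and have the original type distributions. An agent who reports value $v$ is thus served with probability
\[
\E[\bth\cdot\bx(\bt)\mid q(V)=y(v)]=y(v).
\]
This identity holds for all $v$ outside a set of probability zero. If exactly one agent reports a value in her exceptional set, serve her with probability $y(v)$ and serve no one else. If several do, serve no one. The interim service probability is then $y(v)$ for every report.

Charge $v\,y(v)-\int_0^vy$ for a report of $v$. Since $y$ is non-decreasing, an agent with value $w$ obtains from this report at most
\[
(w-v)\,y(v)+\int_0^vy\ \le\ \int_0^wy.
\]
The right-hand side is her utility from reporting truthfully, and it is non-negative. We have constructed an incentive compatible and individually rational favorite-outcome projection mechanism whose profit from each agent equals \eqref{e:sorted}.
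\end{proof}

\end{document}
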